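# Bound states and the Plancherel formula for the Inozemtsev spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Plancherel formula for the infinite spin ½ chain with exchange interaction $1/\sinh^2\kappa s$, for every $\kappa>0$ and any number of magnons. Inozemtsev's eigenfunctions, taken on an explicit family of strings, form a complete orthogonal system, and magnon scattering is asymptotically complete. As a consequence we classify the bound states and evaluate their square norms in closed form.

## 1. Introduction

We first introduce the chain and the conformal map that governs its spectrum. The results and the method are described after Proposition 1.1.

Fix $\kappa>0$, and put $q=e^{-2\kappa}$ and $V(s)=\kappa^2/\sinh^2\kappa s$. The Inozemtsev chain has a spin ½ at each site of $\mathbf Z$, and its Hamiltonian is $\sum_{i<j}V(i-j)(1-P_{ij})$, where $P_{ij}$ exchanges two spins. A state with $M$ overturned spins (magnons) is a function on the set $\mathcal X$ of $M$-element subsets of $\mathbf Z$. We write such a subset as $x=(x_1,\dots,x_M)$, in any order, and put $|x|=\sum x_a$. On $\ell^2(\mathcal X)$ the Hamiltonian is the bounded self-adjoint operator
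$$
(Hf)(x)=\sum_{a=1}^M\sum_{s\notin x}V(s-x_a)\bigl(f(x)-f(x^{a,s})\bigr),\tag{1.1}
$$
where $x^{a,s}$ is $x$ with $x_a$ replaced by $s$.

This chain [10] interpolates between the Heisenberg ferromagnet and the inverse square chain of Haldane and Shastry. It has been used in planar gauge theory [16], and commuting higher Hamiltonians were constructed by Chalykh [5]. Inozemtsev [11] built formal eigenfunctions of (1.1) from those of the hyperbolic Calogero–Moser system. The two-magnon bound states were found by Dittrich and Inozemtsev [7], and for two magnons on a finite ring completeness is known (see [13]). Klabbers [12] classified the solutions of the Bethe equations at infinite length. He found many more than for the Heisenberg chain, and argued on physical grounds which ones to keep. To my knowledge it has remained open, for general $M$, which of Inozemtsev's eigenfunctions belong to the spectrum and whether they are complete. For the Heisenberg chain these questions were answered by Babbitt and Thomas [1]; see also [3].

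For $q<|z|<q^{-1}$ define the energy and the rapidity of a magnon by
$$
\varepsilon(z)=\sum_{s\ne0}V(s)(1-z^s),\qquad
\lambda(z)=\frac12\,\frac{z+1}{z-1}-\sum_{s\ge1}\frac{q^s(z^s-z^{-s})}{1-q^s}.\tag{1.2}
$$
We have $\lambda=z\theta'/\theta$ with $\theta(z)=(z^{1/2}-z^{-1/2})\prod_{k\ge1}(1-q^kz)(1-q^k/z)$. Hence $\lambda$ is meromorphic on $\mathbf C^*$, with simple poles at $q^{\mathbf Z}$, and
$$
\lambda(1/z)=-\lambda(z),\qquad \lambda(qz)=\lambda(z)-1.\tag{1.3}
$$
For $1<|z|<q^{-1}$, comparison of Laurent series gives
$$
\lambda(z)=\tfrac12-\sum_{s\neq0}\frac{q^sz^s}{1-q^s},\qquad
\varepsilon(qz)=\varepsilon(z)+4\kappa^2\bigl(\tfrac12-\lambda(z)\bigr).\tag{1.4}
$$

**Proposition 1.1.** *There is a $\tau>0$ such that, with $I=[-i\tau,i\tau]$, the function $\lambda$ maps the annulus $A=\{q^{1/2}<|z|<q^{-1/2}\}$ biholomorphically onto*
$$
\Omega=\mathbf P^1\setminus\bigl((\tfrac12+I)\cup(-\tfrac12+I)\bigr).
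$$
*Let $z(\lambda)$ be the inverse map and $J=z'/z$.*

1. *We have $z(-\lambda)=1/z(\lambda)$, $z(\bar\lambda)=\overline{z(\lambda)}$ and $z(\lambda)=1+1/\lambda+O(\lambda^{-2})$. The sign of $\log|z(\lambda)|$ is that of $\operatorname{Re}\lambda$. The function $J$ is even, it is positive on $i\mathbf R$, and $\int_{i\mathbf R}J\,d\lambda=2\pi i$.*
2. *Let $\mu\in\frac12+I$ be other than an endpoint, and let $\pm0$ denote limits from the right and the left. Then $z(\mu+0)\neq z(\mu-0)$, $J(\mu+0)J(\mu-0)<0$, and*
$$z(\mu-1\pm0)=q\,z(\mu\mp0),\qquad J(\mu-1\pm0)=J(\mu\mp0).$$
3. *At an endpoint $\mu_0$ of a slit, $z(\lambda)=z(\mu_0)+O(|\lambda-\mu_0|^{1/2})$ and $J(\lambda)=O(|\lambda-\mu_0|^{-1/2})$.*

*Proof.* On the outer circle, (1.4) gives $\lambda(q^{-1/2}e^{ip})=\frac12+ih(p)$ with $h(p)=-\sum_{s\ge1}\sin (ps)/\sinh\kappa s$. Put $\tau=\max h$. By (1.3) the boundary circles are mapped onto the two slits, and the unit circle into $i\mathbf R\cup\{\infty\}$.

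The boundary curves have winding number zero about points off the slits, and $\lambda$ has one simple pole in $A$. So each value in $\Omega$ is taken exactly once. A value on a slit is not taken in $A$, since nearby values would then be taken twice. Statement (1) follows.

The elliptic function $z\lambda'(z)$ has two zeros modulo $q^{\mathbf Z}$. They must be the maximum and the minimum of $h$, so they are simple, which gives (3). Any other $\mu\in\frac12+I$ has two preimages on the outer circle, and there $1/J=h'$ has opposite signs. Near each preimage, $\lambda$ sends the inside of the circle to one side of the slit and the outside to the other side. By injectivity the two preimages serve different sides. Multiplication by $q$ moves the outside into $A$ and lowers $\lambda$ by 1. This proves (2). ∎

We shall prove that the spectrum of $H$ consists exactly of *strings*: progressions of rapidities with step 1, centered on $i\mathbf R$, with all $z$-values in the closure of $A$. We compute the Plancherel measure and show that the resulting transform is unitary (Theorem 5.3). Thus there is one species of $m$-magnon bound state for each $m\ge1$, and every state decays into freely moving bound states. Each bound state is a determinant divided by a Weyl denominator, and Corollary 5.5 gives its norm. We do not treat the finite ring.

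The method comes from Opdam's work on hypergeometric functions with negative multiplicities [15], which builds on [8]. One writes a wave packet on a contour beyond the poles, and observes that the relevant poles are those of the $c$-function of the Yang system. Taking residues makes the composed operator visibly symmetric. Symmetry gives a support property, and the support property, together with commutation and asymptotics, forces the operator to be the identity. Here the multiplicity is $-1$. This lies outside the range of [15], because the weight is not locally integrable, but on the lattice the singular hyperplanes are never met. Two steps need new arguments: the contours must cross the slits, and the Paley–Wiener argument must be replaced because the contour is confined to an annulus.

Section 2 treats the eigenfunctions and Section 3 the residues. Section 4 proves the support theorem, and Section 5 contains the main results.

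## 2. On the magnon eigenfunctions

From now on $\lambda=(\lambda_1,\dots,\lambda_M)$. We write $\lambda_{ab}=\lambda_a-\lambda_b$ and $\varpi(\lambda)=\prod_{a<b}\lambda_{ab}$, and $s_{ab}$ denotes a transposition. We use the following known result on the Baker–Akhiezer function of type $A_{M-1}$.

**Theorem 2.1** (Chalykh–Veselov [6]; see also [4]). *There is a real polynomial $P(\lambda,x)$ in the $\lambda_a$ and the $\coth\kappa(x_a-x_b)$, with highest degree term $\varpi(\lambda)$ in $\lambda$, such that $\varphi(\lambda,x)=q^{-(\lambda,x)}P(\lambda,x)$ satisfies*
$$
\Bigl(\sum_a\partial_{x_a}^2-4\sum_{a<b}V(x_a-x_b)\Bigr)\varphi=4\kappa^2(\lambda,\lambda)\varphi,\tag{2.1}
$$
$$
\varphi(s_{ab}\lambda,x)=\varphi(\lambda,x)\quad\text{whenever }\lambda_{ab}=1.\tag{2.2}
$$

One obtains $\varphi$ by applying a shift operator [14] to an exponential. For $M=2$ we have $P=\lambda_{12}-\coth\kappa(x_1-x_2)$. Note that $P(\lambda,\cdot)$ is bounded on integer points with distinct coordinates.

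**Lemma 2.2.**

1. *$P(w\lambda,wx)=\operatorname{sgn}(w)P(\lambda,x)$ for $w\in S_M$, and $P$ depends on $\lambda$ only through the $\lambda_{ab}$.*
2. *$P$ has degree at most $M-1$ in each $\lambda_a$.*
3. *Split the variables into the first $r$, say $(\lambda',x')$, and the rest, $(\lambda'',x'')$. As $x'$ is translated to $+\infty$,*
$$P(\lambda,x)\to P(\lambda',x')P(\lambda'',x'')\prod_{a\le r<b}(\lambda_{ab}-1).$$
4. *Put $r=x_a-x_b$ and $u=(x_a+x_b)/2$. With the other coordinates fixed and distinct from $u$ and each other, $\varphi=\gamma(u)/r+O(r)$ for some analytic function $\gamma$.*

*Proof.* Let $x$ be real with distinct coordinates. For a function $q^{-(\lambda,x)}f(\lambda)$ with $f$ polynomial, condition (2.2) reads
$$
f(\lambda)=q^{x_a-x_b}f(\lambda-e_a+e_b)\quad\text{on }\lambda_{ab}=1.\tag{2.3}
$$
This forces the top homogeneous part of $f$ to be divisible by $\lambda_{ab}$. Hence $P$ is determined by (2.2) and its top part, which gives (1).

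The leading coefficient of $P$ in $\lambda_1$ satisfies (2.3) in the other variables. So it has degree at least $\binom{M-1}2$, which gives (2).

By (2.3), the limit in (3) vanishes on $\lambda_{ab}=1$ for $a\le r<b$. Its quotient by the product of these factors satisfies (2.3) within each group, and has top part $\varpi(\lambda')\varpi(\lambda'')$. The same uniqueness argument gives (3).

For (4), insert $\varphi=\sum\gamma_nr^n$ in (2.1). This expresses $(n+1)(n-2)\gamma_n$ linearly in the $\gamma_j$ with $j\le n-2$ and their derivatives. Hence $\gamma_n=0$ for $n<-1$ and for $n=0$. ∎

For $q<|z_a|<q^{-1}$, $z_a\neq1$, put $\lambda_a=\lambda(z_a)$ and $z^x=\prod z_a^{x_a}$, and define
$$
\Psi(z,x)=\sum_{w\in S_M}z^{wx}P(\lambda,wx)=\sum_{w\in S_M}\operatorname{sgn}(w)\,(wz)^xP(w\lambda,x).\tag{2.4}
$$
This is symmetric in $x$ and antisymmetric in $z$. The next result is due to Inozemtsev [11]; we include a proof in our normalization.

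**Proposition 2.3.** *$H\Psi(z,\cdot)=\bigl(\sum_a\varepsilon(z_a)\bigr)\Psi(z,\cdot)$, and the series (1.1) converges absolutely.*

*Proof.* Convergence follows from $V(s)=O(q^{|s|})$. We first apply (1.1) to the single term $z^xP(\lambda,x)$. Fix $a$ and put $g(s)=P(\lambda,x^{a,s})$. For $b\ne a$ write $g(s)=\alpha_b/(s-x_b)+\beta_b+O(s-x_b)$. The function $V(s-x_a)g(s)$ is rational in $q^s$ and vanishes as $s\to\pm\infty$. Therefore
$$
V(s-x_a)g(s)=g(x_a)V(s-x_a)+\sum_{b=1}^Mr_b\,\kappa\coth\kappa(s-x_b),\qquad\sum_br_b=0,
$$
with $r_a=g'(x_a)$ and $r_b=V(x_b-x_a)\alpha_b$ for $b\neq a$.

For $|z|=1$, $z\ne1$, the Abel sum of $\sum_{s\ne0}z^s\kappa\coth\kappa s$ is $-2\kappa\lambda(z)$. Put $\hat V(z)=\sum_{s\ne0}V(s)z^s$. Multiply the partial fraction expansion by $z_a^s$, sum each term over all integers except its own pole, and remove the contributions of the points $s\in x$. After analytic continuation in $z_a$ we obtain
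$$
\begin{aligned}
\sum_{s\notin x}z_a^sV(s-x_a)g(s)={}&z_a^{x_a}\bigl[\hat V(z_a)g-2\kappa\lambda_ag'-\tfrac12g''\bigr](x_a)\\
&-\sum_{b\ne a}z_a^{x_b}\bigl[V(x_b-x_a)(2\kappa\lambda_a\alpha_b+\beta_b)+V'(x_b-x_a)\alpha_b\bigr].
\end{aligned}
$$
By (2.1), the derivative terms in the first line add up, over $a$, to $-2\sum_{a<b}V(x_a-x_b)P$. The coefficient of $f(x)$ in (1.1) is $M\hat V(1)-2\sum_{a<b}V(x_a-x_b)$. So the first line produces the eigenvalue $\sum\varepsilon(z_a)$.

It remains to cancel the second line. Let $x^*=x^{a,x_b}$. Up to the factor $q^{(\lambda,x^*)}$, the numbers $\alpha_b$ and $2\kappa\lambda_a\alpha_b+\beta_b$ are the residue and the constant term of $\varphi$ at $x^*$ in the direction $e_a$. By Lemma 2.2(4) these are $\gamma$ and $\gamma'/2$. The term of (2.4) with $x_a$ and $x_b$ interchanged reaches the same point $x^*$ in the direction $e_b$. It carries the same powers of $z$ and the same factors $V,V'$, while its residue and constant term are $-\gamma$ and $-\gamma'/2$. The two contributions cancel. ∎

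For $\lambda\in\Omega^M$ we put $z_a=z(\lambda_a)$ and
$$
\Phi(\lambda,x)=\Psi(z,x)/\varpi(\lambda).\tag{2.5}
$$
This function is symmetric in $\lambda$, and holomorphic where all $\lambda_a$ are finite. We shall twice use the following consequence of Laurent expansion in one variable at a time.

(∗) *Let $U_i\subset\mathbf P^1$ be open neighborhoods of $\infty$, and let $f$ be holomorphic on $\prod(U_i\setminus\{\infty\})$. If $f$ is bounded near $\infty$ in each variable, for a dense set of values of the others, then $f$ extends holomorphically to $\prod U_i$.*

By Lemma 2.2(2) and (∗), $\Phi$ is holomorphic on all of $\Omega^M$. By Lemma 2.2(3), its $c$-function is $\prod_{a<b}(\lambda_{ab}-1)/\lambda_{ab}$, which is that of the attractive Yang system [8].

## 3. Residues, and the tempered spectrum

The *string* of length $m$ with center $c$ is the sequence $c+k-\frac{m+1}2$, $k=1,\dots,m$. For a sequence $\mathbf m=(m_1,\dots,m_l)$ of positive integers with sum $M$, and $c\in\mathbf C^l$, let $c\circ\mathbf m$ be the concatenation of the strings of length $m_i$ with center $c_i$. We denote their members by $\lambda_{i,k}$. A member lying on a slit is always understood as a limit from the right.

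Put $\xi(\lambda)=q^\lambda z(\lambda)$, so that $z^xP(\lambda,x)=\varphi(\lambda,x)\prod\xi(\lambda_a)^{x_a}$. We have $\xi(-\lambda)=1/\xi(\lambda)$, and by Proposition 1.1(2),
$$
\xi(\mu-1\pm0)=\xi(\mu\mp0)\qquad(\mu\in\tfrac12+I).\tag{3.1}
$$
By (2.2), $\varphi$ does not change when the members of a string are permuted. So for $\lambda=c\circ\mathbf m$ with $\varpi(\lambda)\ne0$,
$$
\Phi(\lambda,x)=\frac1{\varpi(\lambda)}\sum_S\pm\,\varphi(\lambda^S,x)\prod_{i=1}^l\det\bigl(\xi(\lambda_{i,k})^{x_a}\bigr)_{a\in S_i,\;k\le m_i}.\tag{3.2}
$$
Here $S=(S_1,\dots,S_l)$ runs over the ordered partitions of $\{1,\dots,M\}$ with $\#S_i=m_i$. The vector $\lambda^S$ has the $i$-th string, in increasing order, in the places $S_i$.

**Proposition 3.1.** *If $\lambda$ is a single string with center $c$, then*
$$
\Phi(\lambda,x)=M!\;q^{-c|x|}\,\frac{\det\bigl(\xi(\lambda_k)^{x_a}\bigr)}{\Delta(x)},\qquad\Delta(x)=\prod_{a<b}2\sinh\kappa(x_a-x_b).\tag{3.3}
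$$
*If $c=it$ with $t\in\mathbf R\setminus\{\pm\tau\}$, this function is not identically zero.*

*Proof.* By (2.2) and Lemma 2.2(1), $\varphi(\lambda,\cdot)$ is antisymmetric. Its poles are simple, so
$$
q^{c|x|}\Delta(x)\varphi(\lambda,x)=P(\lambda,x)\prod_{a<b}(1-q^{x_a-x_b})
$$
is a symmetric Laurent polynomial of degree zero in the $q^{x_a}$. It is bounded on the cone $x_a-x_{a+1}\ge1$, hence constant. By Lemma 2.2(3) the constant is $\prod_{a<b}(a-b-1)=M!\,\varpi(\lambda)$. This gives (3.3).

An equality $\xi(\lambda_j)=\xi(\lambda_k)$ with $j<k$ means $z(\lambda_j)=q^{k-j}z(\lambda_k)$. In the closure of $A$ this requires $k=j+1$ and $\lambda_k\in\frac12+I$. Then (3.1) and Proposition 1.1(2) force $t=\pm\tau$. Otherwise the determinant at $x=(M-1,\dots,0)$ is a nonzero Vandermonde determinant. ∎

The next lemma is what allows a string to pass through the slits.

**Lemma 3.2.** *Let $\lambda_1,\dots,\lambda_m$ be the string with center $c$, let $s_j,s_j'$ be integers, and put $\Omega_m=\mathbf P^1\setminus((\frac m2+I)\cup(-\frac m2+I))$.*

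1. *The following functions of $c$ extend holomorphically to $\Omega_m\setminus\{\infty\}$:*
$$
Z_m=\prod_kz(\lambda_k),\qquad E_m=\sum_k\varepsilon(z(\lambda_k)),\qquad
\det\bigl(\xi(\lambda_k)^{s_j}\bigr)\det\bigl(\xi(\lambda_k)^{s'_j}\bigr)\prod_kJ(\lambda_k).
$$
2. *We have $Z_m(it)=e^{ip_m(t)}$, where $p_m$ is a diffeomorphism of $\mathbf R$ onto an interval of length $2\pi$ and $p_m'=\sum_kJ(\lambda_k)>0$. The energy $E_m(it)$ is real, and the velocity $v_m=dE_m/dp_m$ is a nonconstant real analytic function of $t$.*

*Proof.* (1) If $c\in\Omega_m$ and some member lies on a slit, then exactly two do, namely $\mu\in\frac12+I$ and $\mu-1$. When $c$ crosses the slit, their values of $\xi$ are interchanged, and so are their values of $J$. So the third function is continuous across the open slit. The same holds for $Z_m$ and $E_m$, by Proposition 1.1(2) and (1.4).

Near an endpoint $c_0$, each determinant is $O(|c-c_0|^{1/2})$, because two of its columns become equal. The product of the $J$'s is $O(|c-c_0|^{-1})$. So all three functions are bounded there, and the theorems of Morera and Riemann apply.

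(2) For imaginary $c$ the string is stable under $\lambda\mapsto-\bar\lambda$. Hence $|Z_m|=1$ and $E_m$ is real. The bounded harmonic function $\log|Z_m|$ on $\{\operatorname{Re}c>0\}\setminus(\frac m2+I)$ vanishes on $i\mathbf R$. It is positive on the slit, where all members have positive real part. The maximum principle and Hopf's lemma give $p_m'>0$.

To compute $\int_{i\mathbf R}Z_m'/Z_m\,dc$, deform the line to a loop around $\frac m2+I$. Only $J(\lambda_1)$ is singular inside this loop, and it contributes $2\pi i$.

Finally, $E_m\sim-mc^{-2}\sum_{s>0}s^2V(s)$ as $c\to\infty$. Thus $E_m(it)$ is nonconstant and has the same limit at both ends of $\mathbf R$, so $v_m$ cannot be constant. ∎

Let $L$ be the image under $\lambda(\cdot)$ of a circle just inside the outer boundary of $A$. It is a loop around $\frac12+I$ lying in $\frac14<\operatorname{Re}\lambda<\frac34$, and we orient it clockwise. Our wave packet kernel is
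$$
\mathcal K(x,y)=\frac1{M!}\oint_{L^M}\Phi(\lambda,x)\Phi(-\lambda,y)\prod_{a<b}\frac{\lambda_{ab}^2}{\lambda_{ab}^2-1}\prod_a\frac{J(\lambda_a)\,d\lambda_a}{2\pi i}.\tag{3.4}
$$
For a partition $\mathbf m$ of $M$, let $\operatorname{Aut}\mathbf m$ be the group permuting its equal parts, and put
$$
D_{\mathbf m}(c)=\prod_i\frac1{m_i}\prod_{i<j}\frac{4(c_i-c_j)^2-(m_i-m_j)^2}{4(c_i-c_j)^2-(m_i+m_j)^2}.
$$
The following lemma is a version, for a slit domain, of the type A residue expansions in [8], [2] and [3].

**Lemma 3.3.** *Let $F$ be symmetric and holomorphic on $\Omega^M$, and let it vanish to second order on each divisor $\lambda_a=\infty$. Then*
$$
\frac1{M!}\oint_{L^M}F\prod_{a<b}\frac{\lambda_{ab}^2}{\lambda_{ab}^2-1}\prod_a\frac{d\lambda_a}{2\pi i}
=\sum_{\mathbf m\vdash M}\frac1{|\operatorname{Aut}\mathbf m|}\int_{\operatorname{Re}c_i=\frac{m_i-1}2}F(c\circ\mathbf m)D_{\mathbf m}(c)\prod_i\frac{dc_i}{2\pi i}.
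$$

*Proof.* By Cauchy's determinant, the product over $a<b$ equals
$$
\sum_{w\in S_M}\operatorname{sgn}(w)\prod_a(\lambda_a+1-\lambda_{w(a)})^{-1}.
$$
Fix $w$, and call the factor with index $a$ the link from $a$ to $w(a)$. We move the variables from $L$ to $i\mathbf R$, one at a time. Taking the residue of a link glues $\lambda_{w(a)}$ to $\lambda_a+1$. So at every stage the variables form chains $\lambda,\lambda+1,\dots$, whose bottom elements lie on $L$ or on $i\mathbf R$.

The variable $\lambda_b$ about to be moved is the bottom of a chain. It sweeps the part of the right half plane outside $L$, where $F$ is holomorphic and decays quadratically. If its chain fills a whole cycle of $w$, the remaining link is constant and no pole is met. Otherwise the link leaving the chain has its pole in $\operatorname{Re}\lambda_b<0$, and the link entering the chain has its pole in $\operatorname{Re}\lambda_b\ge1$. Then the integral over $L$ equals the integral over $i\mathbf R$ plus the residue at the latter pole. This residue carries a factor $-1$, which accounts for the change of sign of a cycle shortened by one.

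Every set of glued links that contains no whole cycle occurs exactly once. Choosing $w$ together with such a set amounts to choosing a decomposition of $\{1,\dots,M\}$ into ordered chains and a permutation of the chains. There are $M!/|\operatorname{Aut}\mathbf m|$ decompositions of type $\mathbf m$. If $b_i=c_i-\frac{m_i-1}2$ are the bottoms, the sum over permutations of the chains is $\det\bigl(1/(b_i+m_i-b_j)\bigr)=D_{\mathbf m}(c)$. ∎

**Definition 3.4.** The *tempered spectrum* consists of the points $\lambda=(it)\circ\mathbf m$ with $t\in\mathbf R^l$. The *Plancherel measure* on it is given by
$$
d\nu_{\mathbf m}=\frac1{|\operatorname{Aut}\mathbf m|}\prod_{a=1}^M|J(\lambda_a)|\;\prod_{i<j}\frac{4(t_i-t_j)^2+(m_i-m_j)^2}{4(t_i-t_j)^2+(m_i+m_j)^2}\;\prod_{i=1}^l\frac{dt_i}{2\pi m_i}.\tag{3.5}
$$

**Theorem 3.5.** *We have*
$$
\mathcal K(x,y)=\sum_{\mathbf m\vdash M}\int_{\mathbf R^l}\Phi(\lambda,x)\overline{\Phi(\lambda,y)}\,d\nu_{\mathbf m},\tag{3.6}
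$$
*with absolutely convergent integrals. In particular $\mathcal K$ is Hermitian.*

*Proof.* Apply Lemma 3.3 to $F=\Phi(\lambda,x)\Phi(-\lambda,y)\prod J(\lambda_a)$. By (3.2) and Lemma 3.2(1), $F(c\circ\mathbf m)$ extends meromorphically to $\prod(\Omega_{m_i}\setminus\{\infty\})$. Its only possible poles come from $\varpi$, and lie on hyperplanes $c_i-c_j=\text{const}$. At a dense set of points of such a hyperplane all members lie in $\Omega$, where $F$ is holomorphic. So there are no poles.

By (∗), $F(c\circ\mathbf m)\prod(c_i-\frac{m_i}2)^2$ is holomorphic on $\prod\Omega_{m_i}$. It is therefore bounded on the tube $0\le\operatorname{Re}c_i\le\frac{m_i-1}2$. On this tube $D_{\mathbf m}$ is also holomorphic and bounded. We may thus shift the contours to $\operatorname{Re}c_i=0$.

It remains to identify $F$ there, for generic $t$. If no member lies on a slit, then $-\lambda$ is a permutation of $\bar\lambda$. Hence $\Phi(-\lambda,y)=\overline{\Phi(\lambda,y)}$ and $\prod J(\lambda_a)>0$.

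Members lie on the slits when $m_i$ is even and $|t_i|<\tau$. Such a string changes each of these two relations by a sign. For the first, $-c_i$ is approached from the left rather than the right, which interchanges two columns in (3.2). For the second, $J(\mu+0)J(\mu-1+0)<0$ by Proposition 1.1(2). The two signs cancel, so in all cases $F=\Phi(\lambda,x)\overline{\Phi(\lambda,y)}\prod|J(\lambda_a)|$. ∎

We also need estimates. Call $t$ *regular* if its entries are distinct and different from $\pm\tau$.

**Corollary 3.6.** *Let $t$ be regular, $\lambda=(it)\circ\mathbf m$ and $x_1>\dots>x_M$. Put $X_i=\max_{a\in S_i}x_a$, and let $d_S(x)$ be the sum of the diameters of the sets $\{x_a:a\in S_i\}$. The term of (3.2) indexed by $S$ has the form*
$$
a_S(t,x)\exp\Bigl(i\sum_jp_{m_j}(t_j)X_j\Bigr),\qquad|\partial_t^\alpha a_S(t,x)|\le C_\alpha e^{-\eta\,d_S(x)},
$$
*with $\eta>0$, locally uniformly in $t$. In particular $\Phi(\lambda,\cdot)$ is bounded, and (3.3) is square summable modulo translations.*

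*Proof.* The factor $P(\lambda^S,x)/\varpi(\lambda)$ and its $t$-derivatives are bounded in $x$. Each string, say $\lambda_1,\dots,\lambda_m$, placed at positions $s_1>\dots>s_m$, contributes the further factor $q^{-\sum\lambda_ks_k}\det(\xi(\lambda_k)^{s_j})$. This is $e^{ip_ms_1}$ times a function of the differences of the $s_j$.

Let $m\ge2$ and $\eta_k=\log|z(\lambda_k)|$. Then $|\eta_k|\le\kappa$, $\eta_{m+1-k}=-\eta_k$, and $\eta_k<0$ for $k<\frac{m+1}2$. The numbers $\log|\xi(\lambda_k)|=\eta_k-2\kappa\operatorname{Re}\lambda_k$ are nonincreasing in $k$. By the rearrangement inequality, each term of the factor is at most
$$
\exp\sum_k\eta_ks_k=\exp\sum_{r<m}(\eta_1+\dots+\eta_r)(s_r-s_{r+1})\le e^{\eta_1(s_1-s_m)}
$$
in modulus. After $e^{ip_ms_1}$ is removed, differentiation in $t$ only adds polynomial factors in the differences. ∎

## 4. A support theorem

Return to the variables $z_a$ in (3.4), and enlarge the circles to the torus $\mathbf T=\{|z_a|=q^{-1/2}\}$. No pole is met, since $|\operatorname{Re}\lambda_{ab}|<\frac12$ throughout. If $dz$ denotes the Haar probability measure of $\mathbf T$, then
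$$
\mathcal K(x,y)=\frac1{M!}\int_{\mathbf T}\frac{\Psi(z,x)\Psi(z^{-1},y)}{\prod_{a<b}(1-\lambda_{ab}^2)}\,dz
=\int_{\mathbf T}\frac{\Psi(z,x)\,z^{-y}P(-\lambda,y)}{\prod_{a<b}(1-\lambda_{ab}^2)}\,dz.\tag{4.1}
$$
The second equality uses the antisymmetry of $\Psi$ in $z$.

**Theorem 4.1.** *$\mathcal K(x,y)=0$ unless $|x|=|y|$.*

*Proof.* On $\mathbf T$ the $\lambda_{ab}$ are imaginary, so the denominator in (4.1) is positive. Moreover $z_a^{-1}=q\bar z_a$. By (1.3) and Lemma 2.2(1), this gives $\Psi(z^{-1},y)=q^{|y|}\,\overline{\Psi(z,y)}$. Thus $q^{-|y|}\mathcal K(x,y)$ is a Hermitian kernel. So is $\mathcal K(x,y)$, by Theorem 3.5. Together these give $(q^{-|y|}-q^{-|x|})\mathcal K(x,y)=0$. ∎

It follows that $\mathcal K$ commutes separately with the hops of each length.

**Corollary 4.2.** *If $|x|-|y|=s\ne0$, then*
$$
\sum_a\mathcal K(x-se_a,y)=\sum_b\mathcal K(x,y+se_b),\tag{4.2}
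$$
*where terms with two equal coordinates are omitted.*

*Proof.* By (4.1), Proposition 2.3 and $\varepsilon(z^{-1})=\varepsilon(z)$, applying $H$ to $\mathcal K$ in $x$ or in $y$ gives the same result. The sums converge absolutely and uniformly on $\mathbf T$. By Theorem 4.1 only hops of length $s$ contribute, and they all have the nonzero coefficient $-V(s)$. ∎

## 5. Inversion, the Plancherel formula, and the bound states

**Theorem 5.1 (Inversion formula).** *$\mathcal K(x,y)=\delta_{x,y}$ for all $x,y\in\mathcal X$.*

*Proof.* We write $\mathcal K_M$ and use induction on $M$. The case $M=1$ is clear from (4.1). By Theorem 4.1 we may assume $|x|=|y|$. For large $s$, apply (4.2) to $x+se_1$ and $y$:
$$
\mathcal K_M(x,y)+\sum_{a\ne1}\mathcal K_M(x+se_1-se_a,y)=\sum_b\mathcal K_M(x+se_1,y+se_b).
$$
Insert (2.4) in the last integral of (4.1), and let $s\to+\infty$. The factors $P$ are polynomials in $\lambda$ whose coefficients stay bounded. So any term containing $(z_j/z_k)^s$ with $j\ne k$ tends to zero, by the Riemann–Lebesgue lemma. This disposes of the sum on the left.

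For the term $b$ on the right, reorder $y$ so that $b=1$. Only the permutations that leave $x_1+s$ in the first place survive. By Lemma 2.2(3), the two factors $P$ produce
$$
\prod_{j>1}(\lambda_{1j}-1)(-\lambda_{1j}-1)=\prod_{j>1}(1-\lambda_{1j}^2),
$$
which cancels all factors of the denominator that involve $z_1$. The integral over $z_1$ then gives $\delta_{x_1,y_b}$. Therefore
$$
\mathcal K_M(x,y)=\sum_b\delta_{x_1,y_b}\,\mathcal K_{M-1}(x\setminus\{x_1\},y\setminus\{y_b\})=\delta_{x,y}.\qquad∎
$$

For finitely supported $f$ define $\mathcal Ff(\lambda)=\sum_{x\in\mathcal X}f(x)\overline{\Phi(\lambda,x)}$. By Theorems 3.5 and 5.1, $\mathcal F$ extends to an isometry
$$
\mathcal F:\ell^2(\mathcal X)\longrightarrow\bigoplus_{\mathbf m\vdash M}L_2(\mathbf R^l,\nu_{\mathbf m})^{\operatorname{Aut}\mathbf m}.\tag{5.1}
$$
By Proposition 2.3 we have $\mathcal FH=E\mathcal F$, where $E=\sum_jE_{m_j}(it_j)$. To prove that $\mathcal F$ is onto, we use the standard stationary phase argument of scattering theory.

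For an *ordered* sequence $\mathbf m$, let $C_{\mathbf m}$ be the open set of regular $t$ with $v_{m_1}(t_1)>\dots>v_{m_l}(t_l)$. By Lemma 3.2(2), the velocities are distinct almost everywhere. So the right side of (5.1) is $\bigoplus L_2(C_{\mathbf m},\nu)$, summed over ordered sequences, where $\nu$ is (3.5) without the factor $1/|\operatorname{Aut}\mathbf m|$. We use $p=(p_{m_j}(t_j))_j$ as coordinates on $C_{\mathbf m}$. In these coordinates $\nu$ has a smooth positive density.

Cut $x_1>\dots>x_M$ into consecutive blocks $x^{(1)},\dots,x^{(l)}$ of sizes $m_1,\dots,m_l$. This embeds $\mathcal X$ in the set $\mathcal X_{\mathbf m}$ of all $l$-tuples of subsets of $\mathbf Z$ of these sizes. We extend functions by zero. Let $\lambda^{(i)}$ be the $i$-th string, and put
$$
\sigma(t)=\prod_{i<j}\prod_{k,k'}\frac{\lambda_{i,k}-\lambda_{j,k'}-1}{\lambda_{i,k}-\lambda_{j,k'}}.
$$
This is finite and nonzero on $C_{\mathbf m}$.

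**Lemma 5.2.** *Let $g\in C_c^\infty(C_{\mathbf m})$ and $u_T=e^{-iTH}\mathcal F^*g$. On $\mathcal X_{\mathbf m}$ define*
$$
u_T^0=\int g\,e^{-iTE}\,\sigma\prod_i\Phi(\lambda^{(i)},x^{(i)})\,d\nu.\tag{5.2}
$$
*Then $\|u_T-u_T^0\|\to0$ as $T\to+\infty$. Moreover, for $\epsilon>0$ let $R_T$ be the set of $x$ such that, for some $t\in\operatorname{supp}g$ and all $i$, the block $x^{(i)}$ lies within $\epsilon T$ of $Tv_{m_i}(t_i)$. Then the norm of $u_T$ outside $R_T$ tends to zero.*

*Proof.* We have $u_T(x)=\int g\,e^{-iTE}\Phi(\lambda,x)\,d\nu$. Insert Corollary 3.6. The term indexed by $S$ has phase $\sum p_jX_j-TE$, whose gradient in $p$ is $X-Tv(t)$.

Suppose that $X$ is at distance at least $\epsilon T/2$ from $Tv(\operatorname{supp}g)$. Integration by parts [9, Theorem 7.7.1] bounds the term by $C_ne^{-\eta d_S(x)}(T+\|X\|)^{-n}$ for every $n$. There are $O(T^l)$ other values of $X$, and for them we use the bound $Ce^{-\eta d_S(x)}$. Hence the term tends to zero in $\ell^2$ outside the set where, for some $t\in\operatorname{supp}g$, all $x_a$ with $a\in S_i$ lie within $\epsilon T$ of $Tv_{m_i}(t_i)$.

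We may take $\epsilon$ small compared with the gaps between the velocities on $\operatorname{supp}g$. Then this set is empty unless $S$ is the partition into consecutive blocks, and in that case it is $R_T$. The same estimates show that $u_T^0$ tends to zero outside $R_T$.

On $R_T$ the blocks are separated by distances of order $T$. Replacing each $\coth$ between different blocks by 1 therefore causes an exponentially small error, and $R_T$ has polynomially many points. By Lemma 2.2(3), this replacement turns the remaining term into (5.2). ∎

**Theorem 5.3 (Plancherel theorem).** *For every $\kappa>0$ and every $M$, the map (5.1) is unitary. It carries $H$ to multiplication by $\sum_jE_{m_j}(it_j)$, and the translation $f(x)\mapsto f(x_1+1,\dots,x_M+1)$ to multiplication by $\exp\bigl(i\sum_jp_{m_j}(t_j)\bigr)$.*

*Proof.* Only surjectivity is left. Let $g\in C_c^\infty(C_{\mathbf m})$ and $g'\in C_c^\infty(C_{\mathbf m'})$. For every $T$ we have $(\mathcal F^*g,\mathcal F^*g')=(u_T,u'_T)$.

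If $\mathbf m\ne\mathbf m'$, the sets $R_T$ and $R'_T$ are disjoint for small $\epsilon$. Indeed, the vector in which $v_{m_i}(t_i)$ is repeated $m_i$ times determines $\mathbf m$. So the inner product is zero.

If $\mathbf m=\mathbf m'$, we may replace $u_T,u_T'$ by their approximations (5.2). Translating the $i$-th block by 1 multiplies the integrand by $e^{ip_i}$, and $p$ is injective modulo $2\pi$. Parseval's identity for Fourier series gives $(\mathcal F^*g,\mathcal F^*g')=\int g\,\overline{g'}\,N\,d\nu$, with
$$
N=(2\pi)^l\,\frac{d\nu}{dp}\,|\sigma|^2\prod_i\ \sum_{s_1>\dots>s_{m_i}=0}|\Phi(\lambda^{(i)},s)|^2.\tag{5.3}
$$
Thus $\mathcal F\mathcal F^*$ is multiplication by $N$. It is also a projection, because $\mathcal F$ is an isometry. Since $N>0$ by Proposition 3.1, we conclude that $N=1$ almost everywhere. ∎

**Corollary 5.4.** *The spectrum of $H$ is purely absolutely continuous. Scattering is asymptotically complete: the states that evolve as freely moving bound states, in the sense of (5.2), span a dense subspace. For almost every total momentum, $H$ has exactly one eigenvector that is square summable modulo translations, namely (3.3).*

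*Proof.* The gradient $v$ of $E$ is nonzero almost everywhere, which gives the first claim. The second combines Lemma 5.2 and Theorem 5.3.

If $l\ge2$, the map $p\mapsto(\sum p_j,E)$ has rank two on $C_{\mathbf m}$, because $v_{m_1}\ne v_{m_2}$ there. So these summands contribute no eigenvalues, for almost every total momentum. If $l=1$, Lemma 3.2(2) gives exactly one string for each nonzero total momentum modulo $2\pi$. ∎

**Corollary 5.5.** *Let $\lambda$ be the string of length $M$ with center $it$, where $t\in\mathbf R\setminus\{\pm\tau\}$. Then*
$$
\sum_{x_1>\dots>x_M=0}\frac{\bigl|\det\bigl(\xi(\lambda_k)^{x_a}\bigr)\bigr|^2}{\prod_{a<b}4\sinh^2\kappa(x_a-x_b)}
=\frac1{M!\,(M-1)!}\;\frac{\sum_kJ(\lambda_k)}{\prod_k|J(\lambda_k)|}.\tag{5.4}
$$

*Proof.* Take $l=1$ and $N=1$ in (5.3), and insert (3.3), (3.5) and $p_M'=\sum J(\lambda_k)$. This gives (5.4) for almost all $t$, and both sides are continuous for $t\ne\pm\tau$. ∎

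Formula (5.4) is a lattice counterpart of the norm formula for cuspidal hypergeometric functions in [15].

**Example 5.6.** Let $M=2$. For $|t|<\tau$ both values of $\xi$ lie on the unit circle, and (3.3) is the oscillating bound state of [7]. At $t=0$ they are $\pm1$, and the two values of $1/J$ are $-\sum_{s\ge1}(\pm1)^ss/\sinh\kappa s$. Formula (5.4) becomes
$$
\sum_{r\ge1,\ r\text{ odd}}\frac1{\sinh^2\kappa r}=\sum_{n\ge1}\frac{2n}{\sinh2\kappa n}.
$$
This can be checked directly, since both sides equal $\sum_{n\ge1}4nq^n/(1-q^{2n})$.
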